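# Capacity and Energy Efficiency of Very Large Multiuser MIMO Systems in Stationary Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-antenna users transmit to an array of $M$ antennas over spatially independent Rayleigh fading that is stationary in time and frequency. No channel-state information is available in advance. We determine the sum capacity up to a universal factor and a universal additive constant, for every fading spectrum, all numbers of antennas and users, and every total received SNR up to 0 dB. The converse covers all codes and receivers. Pilots with maximum-ratio combining, or energy detection for very fast fading, match it. The familiar limits of large arrays turn out to depend on the block-fading model. At any fixed total power, capacity grows as $\log M$ in block fading, but as $M^{1/3}$ for a flat Doppler spectrum and as $\sqrt{M\log M}$ for Clarke's spectrum. The last two rates are achievable in every cell of a noncooperative network. The $1/\sqrt M$ power-scaling law is optimal if and only if the spectrum is square integrable, so it can be beaten in Clarke's model. For Gauss–Markov and similar fading, the exact leading term of capacity is found.

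**Index Terms.** Energy efficiency, noncoherent capacity, multiuser MIMO, pilot contamination, very large MIMO systems.

## I. Introduction

A base station (BS) with $M\gg1$ antennas can serve many users at once while each radiates little power. Three limits on these gains are commonly quoted. First, when the channels must be learned, power can be reduced as $1/\sqrt M$ and no faster, as shown by Ngo, Larsson and Marzetta [1]. Second, the coherence interval caps the number of users worth serving, so throughput grows only logarithmically in $M$. Third, pilot contamination removes even this growth in a cellular network [2]. All three were derived for block fading and for particular pilot-based schemes.

Capacity without channel-state information (CSI) has been studied mainly in block fading [3]–[5]. Converses in the number of antennas are known for fast and block fading [6], including a square-root law for one wideband user [7], [8]. For stationary fading, the known asymptotics fix the antenna numbers and send the SNR to infinity [9] or to zero [10], [11]. Work on channel aging gives rates of specific schemes [12], [13], and finds the $1/\sqrt M$ law again. Pilot contamination can be removed by spatial correlation [14] or by blind subspace methods under a power margin [15]. It can be reduced by pilot hopping with channel tracking [16]. We know of no converse that gives the growth in $M$ of the multiuser capacity under stationary fading.

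This paper gives such a converse and matches it. The underlying mechanism is that a large array can detect very weak correlations. A pilot stays useful long after the nominal coherence time, and capacity is governed by the tail of the autocorrelation, which block fading sets to zero. The contributions are as follows.

- We characterize the sum capacity up to universal constants, for an arbitrary fading spectrum (Proposition 1). Blind estimation, joint decoding, peaky signaling and cooperation among the users cannot change its order. See Section III.
- We find the power-scaling law over all codes (Proposition 4), and the exact leading term of capacity for rapidly decaying correlation (Proposition 5).
- We show that per-cell throughput is unbounded in $M$, for any number of cells, whenever the autocorrelation has infinite support (Proposition 6). Neither spatial correlation nor BS cooperation is used.
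- We obtain the optimal tradeoff between energy and spectral efficiency, up to constant factors, for the standard Doppler spectra. See Section IV.

The converse combines two known ideas: bounding mutual information by a description cost plus a divergence [17], and compressing a Gram matrix by random projections [18]. What is new is a noisy projection whose dimension adapts to the instantaneous power, followed by a lag-by-lag refinement.

## II. System Model and Preliminaries

### A. MU-MIMO System Model

Slots are indexed by $t\in\Gamma=\mathbb Z^d\times\mathbb Z_T$, where $d,T\ge1$. There are $K$ users, and antenna $m$ receives

$$y_m(t)=\sum_{k=1}^K h_{mk}(t)x_k(t)+n_m(t),\qquad m=1,\dots,M. \tag{1}$$

The noise is i.i.d. $\mathcal{CN}(0,1)$. The $h_{mk}$ are independent copies of a stationary, circularly symmetric Gaussian field $h$ with

$$r(\tau)=\mathbb E\{h(t+\tau)h(t)^*\}=\int e_f(\tau)S(f)\,df,\qquad r(0)=1.$$

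Here the $e_f$ are the complex exponentials on $\Gamma$, and $df$ is the uniform probability measure on $[-\frac12,\frac12)^d\times\mathbb Z_T$. The spectral density $S\ge0$ is arbitrary. We write $\hat a(f)=\sum_\tau a(\tau)e_f(\tau)^*$.

The case $\Gamma=\mathbb Z$ is time-selective fading, and $\Gamma=\mathbb Z^2$ is an OFDM grid. Block fading of length $T$ is the case $\Gamma=\mathbb Z\times\mathbb Z_T$, with $r=1$ inside a block and $r=0$ across blocks.

Codewords occupy large rectangular sets of slots. All parties know $S$ but not the fading, and there is no feedback. Each user has average power at most $p_{\rm u}$, so $P=Kp_{\rm u}$ is the total received SNR per antenna. The sum capacity, in nats per slot, is $C=C(M,K,P)$. A scheme may activate $N\le K$ users at power $P/N$ each. Rotating the active set then meets the power constraints and equalizes the rates.

Given the inputs $X$, the $M$ antenna signals are i.i.d. $\mathcal{CN}(0,Q)$, where

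$$Q(t,s)=\delta_{ts}+r(t-s)G(t,s),\qquad G(t,s)=\sum_k x_k(t)x_k(s)^*. \tag{2}$$

The symbols $\lesssim$ and $\asymp$ hide positive constant factors. These are absolute in Section III, except in statements about a given spectrum.

### B. Review of Some Results on Gaussian Vectors and Coding

If $u,v$ are zero-mean and jointly circular Gaussian, then

$$\operatorname{Var}(uv^*)=\mathbb E|u|^2\,\mathbb E|v|^2. \tag{3}$$

If $Q,Q'\succeq I$, then

$$D\big(\mathcal{CN}(0,Q)\,\|\,\mathcal{CN}(0,Q')\big)\le\tfrac12\|Q-Q'\|_F^2. \tag{4}$$

Indeed, the divergence is the second-order Taylor remainder of $-\log\det$, whose Hessian is at most the identity on the convex set $\{Q\succeq I\}$.

We also use a standard coding fact. Suppose that the transmitted signals are i.i.d. over slots. Let $o(t)$ be computed by a shift-invariant rule from finitely many received samples and known random variables near $t$. Then a user with symbols $x(t)$ can achieve the rate $I(x(0);o(0))$.

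To see this, apply a threshold decoder to the sum of the single-letter information densities. The fading is mixing because it has a spectral density, so the ergodic theorem applies to the transmitted codeword. For an independent codeword, the exponential of the sum has mean at most one, and Markov's inequality with the union bound completes the argument. The same holds with frames in place of slots.

In particular, suppose that $x$ is Gaussian and that, given known side information, the statistic is a known multiple of $x$ plus uncorrelated noise. Then $\mathbb E\log(1+\mathrm{SINR})$ is achievable [19].

### C. Strong and Weak Lags

Since $r$ vanishes at infinity, we can list lags $\tau_1=0,\tau_2,\dots$ in order of decreasing $|r|$, breaking ties arbitrarily. Put $\rho_i=|r(\tau_i)|^2$ and $\Lambda_N=\{\tau_1,\dots,\tau_N\}$. Define

$$S_N(f)=\sum_{\tau\in\Lambda_N}r(\tau)e_f(\tau)^*,\qquad D_N=S-S_N,\qquad J_N=\int\frac{|D_N|^2}{N+P|D_N|}\,df .$$

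Thus $|S_N|\le N$, and Parseval's identity gives $J_N\le N^{-1}\sum_{i>N}\rho_i$. Set

$$A_N=\sum_{i=1}^N\log\Big(1+\frac{MP^2\rho_i}{N}\Big),\qquad B_N=N\log\Big(1+\frac{MP^2J_N}{N}\Big),$$

$$\Psi=\Psi(M,K,P)=\max_{1\le N\le K}\,(A_N+B_N). \tag{5}$$

The integer $N$ will be the number of active users. In $A_N$, each of the $N$ strongest lags carries one data stream. In $B_N$, all weaker lags are pooled to estimate the $N$ channels.

## III. Capacity and Asymptotic ($M\to\infty$) Power Efficiency

The main result is the following.

**Proposition 1.** *There is an absolute constant $c>0$ such that, for every $\Gamma$, $S$, $M$, $K$ and $0<P\le1$,*

$$c\,\Psi\le C\le300\,(1+\Psi). \tag{6}$$

*The upper bound holds even if the users cooperate and share their power. The lower bound is attained by pilots with maximum-ratio combining (MRC) or by energy detection. If $\rho_2\ge1/4$, pilots with MRC suffice. For $P>1$,*

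$$c\,\Psi(M,K,1)\le C\le300P\,\big(1+\Psi(M,K,1)\big).$$

The constants have not been optimized. We derive the two bounds separately and then compare them.

### A. Upper Bound for Arbitrary Codes

Define the concave increasing functions

$$g(x)=(1+x)\log(1+x)-x\log x,\qquad \varphi(x)=\frac12\Big[\log(1+x)+\frac{x}{1+x}\Big].$$

Both vanish at zero, and $\varphi(x)\le\log(1+x)$.

**Proposition 2.** *Write $S=S'+S''$ with $S',S''\ge0$. Let $r'$ be the autocorrelation of $S'$, and let $\varepsilon=\int S''df$. For all $P,\kappa>0$, even with cooperating users,*

$$C\le g(\kappa)+K\log\Big(1+\frac\kappa K\Big)+K\log\Big(1+\frac{2MP\varepsilon}{K}\Big)+\sum_{\tau\in\Gamma}\varphi\Big(\frac{64MP^2|r'(\tau)|^2}{\kappa}\Big). \tag{7}$$

*Proof:* See Appendix A. ∎

### B. Achievable Rates

#### 1) Maximum-ratio combining

Activate $N$ users. Independently over slots, make each slot a data slot with probability $1/2$, and a pilot slot of any given active user with probability $1/(2N)$. This pattern is part of the code.

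In a pilot slot, its owner alone sends a symbol of power $P$ with a known uniform phase. In a data slot, all active users send independent $\mathcal{CN}(0,P/N)$ symbols. The BS estimates each channel linearly from that user's pilots, applies MRC, and decodes the users separately.

**Proposition 3.** *For $P\le1$ and $N\le K$, this scheme achieves each of the sum rates*

$$\frac1{64}\sum_{i=2}^{N+1}\log\Big(1+\frac{MP^2\rho_i}{N}\Big)\qquad\text{and}\qquad\frac{B_N}{5120}.$$

*Proof:* See Appendix B. ∎

#### 2) Energy detection

Pilots cannot exploit the lag $\tau_1=0$. Instead, let one user send i.i.d. energies $E(t)\in[0,2P]$ with mean $P\le1$. Given $E$, the statistic $z=M^{-1}\sum_m|y_m|^2-1$ has mean $E$ and variance at most $9/M$.

For uniform $E$, the maximum-entropy bound gives $I(E;z)\ge\frac12\log\frac{2MP^2}{9\pi e}$.

For $E=P(1+\sigma)$ with $\sigma=\pm1$ equiprobable, Pinsker's inequality and Cauchy–Schwarz give

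$$I(\sigma;z)\ge\tfrac12\mathbb E\big\{\mathbb E\{\sigma|z\}^2\big\}\ge\frac{\big(\mathbb E\{\sigma(z-P)\}\big)^2}{2\,\mathbb E(z-P)^2}\ge\frac{MP^2}{2MP^2+18}.$$

Taking the better of the two inputs,

$$C\gtrsim\log(1+MP^2). \tag{8}$$

### C. Proof of Proposition 1

Let $P\le1$. Proposition 3 covers $B_N$ and all terms of $A_N$ except the first, which is covered by (8). If $\rho_2\ge1/4$, the first term is at most $4\log(1+MP^2\rho_2/N)$, so (8) is not needed. This proves the lower bound.

For the upper bound, take $N=\min\{K,\lceil\Psi\rceil\}$ and write $D=D_N$, $J=J_N$. Let $\Omega=\{f:P|D|>N\}$ and $S''=S\mathbf 1_\Omega$. The integrand of $J$ is at least $|D|/(2P)$ on $\Omega$, and at least $|D|^2/(2N)$ off $\Omega$. On $\Omega$ we also have $|S_N|\le N<|D|$. Hence

$$\varepsilon\le2\int_\Omega|D|\,df\le4PJ .$$

The function $S'-S_N$ equals $D$ off $\Omega$ and $-S_N$ on $\Omega$. Therefore $r'=r\mathbf 1_{\Lambda_N}+q$, where

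$$\|q\|_2^2\le\int_{\Omega^c}|D|^2df+N\int_\Omega|D|\,df\le2NJ .$$

Choose $\kappa=N+MP^2J$. Using $|r'|^2\le2|r|^2\mathbf 1_{\Lambda_N}+2|q|^2$, the last term of (7) is at most

$$\sum_{i=1}^N\log\Big(1+\frac{128MP^2\rho_i}{N}\Big)+\frac{128MP^2\|q\|_2^2}{\kappa}\le A_N+261N .$$

Next consider the second and third terms of (7).

- If $N=K$, they are at most $N+B_N$ and $3N+B_N$.
- If $N<K$, then $B_N\le\Psi\le N$, so $MP^2J\le2N$. The two terms are then at most $3N$ and $16N$.

Finally, $g(\kappa)\le1+\log(1+\kappa)\le1+K\log(1+\kappa/K)$. Adding up and using $N\le1+\Psi$,

$$C\le1+283N+A_N+3B_N\le300(1+\Psi).$$

For $P>1$, the lower bound follows by monotonicity. For the upper bound, keep the splitting chosen at unit power and multiply $\kappa$ by $P$. By concavity, each term of (7) grows by at most a factor $P$. ∎

### D. Power-Scaling Law

**Proposition 4.** *Let $P\le1$ and*

$$x=MP^2\int\frac{S^2}{1+PS}\,df .$$

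*Then, for every $K$,*

$$\log(1+x)\lesssim C\le g(\sqrt x)+129\sqrt x+4x. \tag{9}$$

*Thus the capacity stays bounded away from $0$ and $\infty$ as $M\to\infty$ if and only if $x\asymp1$. The resulting power is $P\asymp1/\sqrt M$ if $S\in L^2$, and $P=o(1/\sqrt M)$ otherwise.*

*Proof:* Put $\psi(s)=s^2/(1+Ps)$, and take $S''=S\mathbf 1_{\{PS>1\}}$. Then $\varepsilon\le2P\int\psi(S)$ and $\|r'\|_2^2\le2\int\psi(S)$. The choice $\kappa=\sqrt x$ in (7) gives the upper bound.

The function $\psi$ is increasing and $\psi(2s)\le4\psi(s)$, so $\psi(a+b)\le4\psi(a)+4\psi(b)$. Since $D_1=S-1$, this gives $x\le4MP^2(1+J_1)$. Hence $A_1+B_1\ge\log(1+x/4)$, and (6) gives the lower bound.

For the last claim, $\int\psi(S)\ge1/2$ by Jensen's inequality, so $x\asymp1$ forces $P\to0$. As $P\downarrow0$, the integral increases to $\int S^2$. ∎

**Remark 1.** Block fading has $\int S^2=T$. There, the law of [1] holds for all codes and any number of users.

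**Remark 2.** Suppose that $S(f)\asymp|f|^{-b}$ near the origin, with $\frac12<b<1$, and that $S$ is bounded elsewhere. Then $x\asymp MP^{1/b}$, so $P\asymp M^{-b}$. Every exponent between the imperfect-CSI and perfect-CSI laws of [1] therefore occurs. The quantity $\int S^2$ also governs the peak-limited low-SNR capacity with fixed antenna numbers [10], [11].

### E. Exact Growth for Rapidly Decaying Correlation

Let $\Gamma=\mathbb Z$, and define

$$\Phi(u)=\sum_\tau\log\big(1+u|r(\tau)|^2\big).$$

**Proposition 5.** *Suppose that $r$ has infinite support, $\Phi$ is finite, and $\Phi(2u)/\Phi(u)\to1$ as $u\to\infty$. Let $\kappa_M$ be the solution of $\kappa=\Phi(M/\kappa)$. Fix any $P>0$, and let $K>2\max\{\tau:M|r(\tau)|^2\ge1\}$. Then*

$$C=\big(\tfrac12+o(1)\big)\kappa_M,\qquad M\to\infty .$$

*Proof:* See Appendix C. ∎

### F. Multicell MU-MIMO Systems

Consider $L$ cells, each with $K$ users of total power $P$. The channel from user $k$ of cell $i$ to each antenna of BS $l$ is an independent copy of $\sqrt{\beta_{lik}}\,h$, with $\beta_{llk}=1$. Each BS decodes its own users from its own antennas. Put

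$$\bar\beta=\max_l\sum_{i\ne l}\max_k\beta_{lik}.$$

**Proposition 6.** *Let $P\le1$, and let $N\le K$ satisfy*

$$MP^2(\rho_{N+1}+J_N)\ge N. \tag{10}$$

*Then, for every $L$, all cells simultaneously achieve a sum rate $\gtrsim N/(1+\bar\beta)^2$ with pilots and MRC.*

*Proof:* See Appendix B. ∎

If $r$ has infinite support, then (10) holds for each fixed $N$ and $P$ once $M$ is large. The throughput per cell therefore tends to infinity with $M$ and $K$. This differs from the block-fading ceiling of [2] because the number of users is free to grow. Each user needs only a constant SINR, and pilot contamination permits that.

## IV. Energy-Efficiency versus Spectral-Efficiency Tradeoff

Let $\eta(R)=R/P(R)$, where $P(R)$ is the infimum of the total powers at which sum rate $R$ is achievable with some number of users. In this section $P\le1$, and constants may depend on the spectrum. By Proposition 1, the growth orders in $M$ also hold for any fixed $P>1$.

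### A. Single-Cell MU-MIMO Systems

#### 1) Block fading

Let $K\ge T$ and $MP^2\ge T$. Then $A_N\le A_T=T\log(1+MP^2/T)$ for all $N$. Also $B_N=0$ for $N\ge T$. For $N<T$, the bound $J_N\le T/N$ gives $B_N\le A_T+T$. Hence

$$C\asymp T\log(1+MP^2/T).$$

Once $R$ exceeds a large multiple of $T$, the energy efficiency falls exponentially in $R/T$.

#### 2) Gauss–Markov fading

For $r(\tau)=a^{|\tau|}$ with $0<a<1$, direct summation gives $\Phi(u)\sim(\log u)^2/(2\log(1/a))$. For fixed $P$ and $K>\log M/\log(1/a)$, Proposition 5 yields

$$C\sim\frac{(\log M)^2}{4\log(1/a)}.$$

#### 3) Power-law correlation and the flat Doppler spectrum

Suppose that $\rho_i\asymp i^{-2\alpha}$ with $\alpha>1/2$. Let $N_0=(MP^2)^{1/(1+2\alpha)}$, and assume $1\le N_0\le K$. Since $J_N\lesssim N^{-2\alpha}$,

$$B_N\lesssim N\log\big(1+(N_0/N)^{1+2\alpha}\big)\lesssim N_0,$$

$$A_N\lesssim N\log(1+N_0/N)+\sum_{i\ge1}\log\big(1+(N_0/i)^{2\alpha}\big)\lesssim N_0 .$$

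For $N=\lceil N_0\rceil$, each term of $A_N$ is bounded below by a positive constant. Thus

$$C\asymp(MP^2)^{1/(1+2\alpha)},\qquad \eta(R)\asymp\sqrt M\,R^{1/2-\alpha}. \tag{11}$$

The second relation follows by inverting the first. It holds for $R$ between a large constant and a small multiple of $M^{1/(1+2\alpha)}$.

The flat spectrum on $|f|<f_D<1/2$ has $r(\tau)=\sin(2\pi f_D\tau)/(2\pi f_D\tau)$. Of any two consecutive lags, at least one has its sine bounded away from zero, so $\alpha=1$. Hence $C\asymp(MP^2)^{1/3}$ and $\eta(R)\asymp\sqrt{M/R}$.

#### 4) Clarke's spectrum

Let $S(f)=1/(\pi\sqrt{f_D^2-f^2})$ for $|f|<f_D<1/2$ [20].

**Proposition 7.** *Let $M\ge2$ and $R_0=P\sqrt{M\log M}$. If $1\le R_0\le K$, then $C\asymp R_0$. For any number of users, the power that keeps the capacity bounded away from $0$ and $\infty$ is $P\asymp1/\sqrt{M\log M}$.*

*Proof:* The autocorrelation is a Bessel function with $|r(\tau)|\lesssim|\tau|^{-1/2}$. Hence $\rho_i\lesssim1/i$, and $|S_N|\le c_0\sqrt N$ for some $c_0\ge1$. The set $\{S\ge s\}$ has measure $\asymp s^{-2}$ for $s\ge1$. Integrating over level sets gives

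$$\int\frac{S^2\,df}{N+PS}\asymp\frac1N\log\frac{2N}{P},\qquad \int_{S\ge2c_0\sqrt N}\frac{S^2\,df}{N+PS}\asymp\frac1N\log\frac{2N}{P^2}. \tag{12}$$

On the set in the second integral, $|D_N|\ge S/2$, which bounds $J_N$ from below. In the other direction,

$$J_N\le4\int\frac{S^2\,df}{N+PS}+\frac4N\sum_{i\le N}\rho_i .$$

Together these give $J_N\asymp N^{-1}\log(2N/P^2)$.

For $N=\lceil R_0\rceil$ we have $\log(2N/P^2)\gtrsim\log M$, so $B_N\gtrsim R_0$.

For the upper bound, $\log(1+x)\le\sqrt x$ gives $A_N\lesssim P\sqrt M$ for all $N$. For $N\le M$, it also gives $B_N\lesssim P\sqrt{M\log(2N/P^2)}\lesssim R_0$. For $N>M$, we use $B_N\le MP^2J_N\lesssim P^2\log M\lesssim R_0$. Thus $\Psi\asymp R_0$, and (6) applies.

The last claim follows from Proposition 4, since (12) with $N=1$ gives $x\asymp MP^2\log(2/P)$. ∎

Consequently, $\eta(R)\asymp\sqrt{M\log M}$ for all $R$ between a large constant and a small multiple of $\sqrt{M\log M}$. Over this whole range, higher spectral efficiency costs at most a constant factor in energy per bit. Table I collects the results.

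**Table I.** Capacity with sufficiently many users, and power needed for a fixed rate.

| Fading | Sum capacity | Power |
|---|---|---|
| Block, length $T$ | $\asymp T\log(1+MP^2/T)$ | $M^{-1/2}$ |
| Gauss–Markov | $\sim(\log M)^2/(4\log(1/a))$, $P$ fixed | $M^{-1/2}$ |
| Flat Doppler | $\asymp(MP^2)^{1/3}$ | $M^{-1/2}$ |
| Clarke | $\asymp P\sqrt{M\log M}$ | $(M\log M)^{-1/2}$ |

### B. Multicell MU-MIMO Systems

No cell can exceed its isolated capacity, as one sees by revealing the out-of-cell signals to its BS.

Conversely, suppose that $N_0$ (for power-law correlation) or $R_0$ (for Clarke's spectrum) exceeds a suitable constant. The estimates above show that (10) holds with $N\asymp N_0$ or $N\asymp R_0$, respectively. Hence (11) and the law $C\asymp R_0$ also describe the largest sum rate that all cells can achieve simultaneously. The constants depend on $\bar\beta$ but not on $L$. For these spectra, intercell interference costs only a constant factor, pilot contamination included.

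## V. Conclusion

At bounded total received SNR, expression (5) gives the sum capacity of the uplink up to universal constants, and simple receivers attain it to that accuracy. The coherence time does not determine how capacity grows with the array. The decay of the autocorrelation does, and for the standard bandlimited spectra the growth is polynomial, even in a noncooperative network.

These gains use correlations at lags that grow with $M$, so they require the stationary model to remain valid over those lags. The sharp constants for polynomially decaying correlation remain open, as does a characterization that is uniform in $P>1$.

## Appendix

### A. Proof of Proposition 2

Let $X$ be the transmitted array of a code on $n$ slots, and let $x(t)\in\mathbb C^K$ be its vector in slot $t$. Put $P_t=\|x(t)\|^2$. We use only that $X$ takes finitely many values and that $\sum_t\mathbb EP_t\le nP$. By Fano's inequality, it suffices to bound $I(X;Y)/n$.

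*Step 1: Splitting the channel.* Write the fading as a sum of independent fields $H'$ and $H''$ with spectra $S'$ and $S''$. Split the noise into independent parts of variance $1/2$. Then $Y=Y'+Y''$, where the two terms are independent given $X$. Hence

$$I(X;Y)\le I(X;Y')+I(X;Y'').$$

For a positive semidefinite matrix $Z$ of rank at most $K$,

$$\log\det(I+Z)\le K\log(1+\operatorname{tr}Z/K). \tag{13}$$

Reveal $H''$, whose entries have variance $\varepsilon$. The Gaussian entropy bound, (13) and Jensen's inequality give

$$I(X;Y'')\le nK\log(1+2MP\varepsilon/K). \tag{14}$$

Given $X$, the antenna signals in $\sqrt2\,Y'$ are i.i.d. $\mathcal{CN}(0,Q)$, where now $Q(t,s)=\delta_{ts}+2r'(t-s)G(t,s)$ and $Q\succeq I$.

Let $U$ be generated from $X$ and independent randomness. Conditional mutual information is at most the mean divergence from any output law depending on $U$. Choose the product Gaussian law with covariance $\mathbb E\{Q|U\}\succeq I$. By (4),

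$$I(X;Y')\le I(X;U)+\frac M2\,\mathbb E\big\|Q-\mathbb E\{Q|U\}\big\|_F^2. \tag{15}$$

We construct $U=(U_1,U_2)$ in two stages.

*Step 2: A noisy projection.* Put $\sigma^2=P/\kappa$ and $\ell_t=\lfloor P_t/\sigma^2\rfloor$. Draw i.i.d. vectors $w_1,w_2,\ldots\sim\mathcal{CN}(0,I_K)$, common to all slots. Let

$$z_j(t)=w_j^{\mathsf T}x(t)+\sigma\sqrt{\ell_t}\,\zeta_j(t),\qquad 1\le j\le\ell_t,$$

where the $\zeta_j(t)$ are i.i.d. $\mathcal{CN}(0,1)$. Let $U_1$ consist of all $\ell_t$, $w_j$ and $z_j(t)$.

A nonnegative integer variable of mean $x$ has entropy at most $g(x)$. Since $\sum_t\mathbb E\ell_t\le n\kappa$, the $\ell_t$ have total entropy at most $ng(\kappa)$.

Given $\ell_t=\ell\ge1$, let $\Sigma=\mathbb E\{x(t)x(t)^{\mathsf H}\mid\ell_t=\ell\}$, and let $W$ have rows $w_1^{\mathsf T},\dots,w_\ell^{\mathsf T}$. The conditional entropy of $z(t)$ given $W$ exceeds that of its noise by at most

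$$\mathbb E\log\det\Big(I+\frac{W\Sigma W^{\mathsf H}}{\ell\sigma^2}\Big)\le K\log\Big(1+\frac{\operatorname{tr}\Sigma}{K\sigma^2}\Big).$$

Here we used (13) and $\mathbb E\operatorname{tr}(W\Sigma W^{\mathsf H})=\ell\operatorname{tr}\Sigma$. Subadditivity of entropy over $t$, followed by Jensen's inequality, gives

$$I(X;U_1)\le ng(\kappa)+nK\log(1+\kappa/K). \tag{16}$$

*Step 3: Accuracy of the projection.* We define a Hermitian estimate $\tilde G$ from $U_1$, with error $\Delta=G-\tilde G$. Put $\ell=\min\{\ell_t,\ell_s\}$.

- If $t\ne s$ and $\ell\ge1$, let $\tilde G(t,s)=\ell^{-1}\sum_{j\le\ell}z_j(t)z_j(s)^*$. Given $X$, this is unbiased. By (3), its variance is at most $4P_tP_s/\ell$. Since $\ell\ge\min\{P_t,P_s\}/(2\sigma^2)$, this is at most $8\sigma^2\max\{P_t,P_s\}$.
- If $t\ne s$ and $\ell=0$, let $\tilde G(t,s)=0$. Then $|\Delta(t,s)|^2\le P_tP_s\le\sigma^2\max\{P_t,P_s\}$.
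- Let $\tilde G(t,t)=\sigma^2\ell_t$. Then $|\Delta(t,t)|^2\le\sigma^2P_t$.

In all cases $\mathbb E|\Delta(t,s)|^2\le8\sigma^2\,\mathbb E(P_t+P_s)$. So, for each lag $\tau$,

$$\sum_{t-s=\tau}\mathbb E|\Delta(t,s)|^2\le16nP^2/\kappa. \tag{17}$$

This bound is linear in the $P_t$, which is why no peak constraint is needed.

*Step 4: Refinement.* Let $U_2$ be the Hermitian matrix with entries

$$U_2(t,s)=2\sqrt M\,r'(t-s)\Delta(t,s)+Z(t,s).$$

The entries of $Z$ on and above the diagonal are independent Gaussians of zero mean and unit variance. They are real on the diagonal and circular above it. Put

$$\lambda_{ts}=4M|r'(t-s)|^2\,\mathbb E|\Delta(t,s)|^2 .$$

The Gaussian entropy bound gives

$$I(X;U_2|U_1)\le\frac12\sum_{t,s}\log(1+\lambda_{ts}).$$

The signal term in $U_2(t,s)$ differs from $\sqrt M\,Q(t,s)$ by a function of $U_1$. Linear estimation of that term therefore shows that

$$M\,\mathbb E\big|Q(t,s)-\mathbb E\{Q(t,s)|U\}\big|^2\le\frac{\lambda_{ts}}{1+\lambda_{ts}} .$$

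Thus (15) is at most $I(X;U_1)+\sum_{t,s}\varphi(\lambda_{ts})$. Each lag occurs in at most $n$ pairs. Concavity of $\varphi$ and (17) give

$$\sum_{t,s}\varphi(\lambda_{ts})\le n\sum_\tau\varphi\big(64MP^2|r'(\tau)|^2/\kappa\big).$$

Adding (14) and (16) proves (7). ∎

### B. Proof of Propositions 3 and 6

All cells use the scheme of Section III-B, with independent patterns and phases. A single cell is the case $\bar\beta=0$.

*Step 1: The SINR.* Fix an active user, and suppose that slot $0$ is a data slot in its cell. For $\tau\ne0$, let $\xi_\tau$ indicate that slot $-\tau$ is a pilot of this user. The $\xi_\tau$ are i.i.d. Bernoulli with mean $\theta=1/(2N)$.

Let $a(\tau)$ be a finite filter supported on $\{\xi_\tau=1\}$. After removing the known pilot phases, the BS forms

$$\hat h_m=\sum_\tau a(\tau)y_m(-\tau),\qquad z=\frac1M\sum_m y_m(0)\hat h_m^* .$$

Define

$$\mu=\sum_\tau a(\tau)^*r(\tau),\qquad \Xi=\|a\|_2^2+P\int S|\hat a|^2df,\qquad \nu=\sum_\tau|a(\tau)r(\tau)|^2 .$$

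Condition on the cell's own pattern and phases. Given all transmitted symbols, (2) holds with out-of-cell terms added to $G$. So $z$ is the sum of three parts.

1. The desired signal is $\sqrt P\,\mu\,x(0)$. Its power is $P^2|\mu|^2/N$.

2. The out-of-cell contribution to the conditional mean of $z$ is the contamination. An active out-of-cell user has mean power $P/N$ in each slot, and its symbols are independent over slots and have independent uniform phases. All cross terms therefore vanish. The contamination has zero mean and variance at most $\bar\beta^2P^2\nu/N$.

3. The remainder is the fluctuation of $z$ about its conditional mean. By (3), its conditional variance is $1/M$ times the product of the conditional powers of $y_m(0)$ and $\hat h_m$. These two powers depend on disjoint sets of slots and are independent. Their means are at most $2+\bar\beta$ and $(1+\bar\beta)\Xi$.

Parts 2 and 3 are uncorrelated with each other and with $x(0)$. Each cell therefore achieves $\frac N2\mathbb E\log(1+\mathrm{SINR})$, where

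$$\frac1{\mathrm{SINR}}\le\frac{(2+\bar\beta)^2N}{MP^2}\,\frac{\Xi}{|\mu|^2}+\bar\beta^2\frac{\nu}{|\mu|^2}. \tag{18}$$

*Step 2: One strong pilot.* Let $a$ be the indicator of the first lag among $\tau_2,\dots,\tau_{N+1}$ at which $\xi_\tau=1$, if there is one. This lag is $\tau_i$ with probability $\theta(1-\theta)^{i-2}\ge1/(4N)$. In that event $|\mu|^2=\nu=\rho_i$ and $\Xi\le2$, so

$$\frac1{\mathrm{SINR}}\le\frac{2(2+\bar\beta)^2N}{MP^2\rho_i}+\bar\beta^2. \tag{19}$$

*Step 3: Many weak pilots.* Write $D=D_N$ and $J=J_N$, and assume $J>0$. We show that some filter achieves

$$\frac1{\mathrm{SINR}}\le\frac{128(2+\bar\beta)^2N}{MP^2J}+\bar\beta^2\qquad\text{with probability at least }\tfrac15. \tag{20}$$

If $\rho_{N+1}>J/32$, this follows from (19). So assume $\rho_{N+1}\le J/32$.

Put $v=D/(N+P|D|)$. Then $|v|\le1/P$ and

$$\int v^*D\,df=\int(N+P|D|)|v|^2df=J .$$

Since $S\le N+|D|$ and $P\le1$, it follows that $\|v\|_2^2\le J/N$ and $P\int S|v|^2\le J$.

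A subsequence of the Fejér means of $v$ converges to $v$ boundedly and almost everywhere. Take such a mean, and let $b$ be its coefficient sequence with the entries in $\Lambda_N$ set to zero. The removed part has a transform of squared modulus at most $N\|v\|_2^2\le J$, by Cauchy–Schwarz. Also, $r\mathbf 1_{\Lambda_N^c}$ is the coefficient sequence of $D$. Along the subsequence, therefore,

$$\sum_\tau b(\tau)^*r(\tau)=J+o(1),\qquad\|b\|_2^2\le\frac JN,\qquad P\int S|\hat b|^2df\le4J+o(1).$$

Choose $a(\tau)=\xi_\tau b(\tau)$. Using $\theta/N=2\theta^2$, we obtain

$$\mathbb E\mu=\theta J+o(1),\qquad \operatorname{Var}\mu\le\mathbb E\nu\le\theta\rho_{N+1}\|b\|_2^2\le\frac{\theta^2J^2}{16},$$

$$\mathbb E\,\Xi\le2\theta\|b\|_2^2+\theta^2P\int S|\hat b|^2df\le8\theta^2J+o(1).$$

By the inequalities of Chebyshev and Markov, each of the bounds

$$|\mu|\ge\theta J/2,\qquad\Xi\le32\theta^2J,\qquad\nu\le\theta^2J^2/4$$

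fails with probability at most $\frac14+o(1)$. When all three hold, (18) gives the inequality in (20). This proves (20).

*Step 4: The rates.* For $\bar\beta=0$, (19) and (20) give the sum rates

$$\frac18\sum_{i=2}^{N+1}\log\Big(1+\frac{MP^2\rho_i}{8N}\Big)\qquad\text{and}\qquad\frac N{10}\log\Big(1+\frac{MP^2J}{512N}\Big).$$

Proposition 3 follows from $\log(1+x/c)\ge c^{-1}\log(1+x)$ for $c\ge1$.

Under (10), either $MP^2\rho_{N+1}\ge N/2$ or $MP^2J\ge N/2$. By (19) or (20), respectively, $1/\mathrm{SINR}\le257(2+\bar\beta)^2$ with probability at least $1/5$. This proves Proposition 6. ∎

### C. Proof of Proposition 5

Put $u=M/\kappa_M$, so that $\kappa_M=\Phi(u)$ and $M=u\Phi(u)$. Both $u$ and $\kappa_M$ tend to infinity. The hypothesis and monotonicity give $\Phi(cu)\sim\Phi(u)$ for every fixed $c>0$. Since $\log\frac{1+2x}{1+x}\ge\frac{x}{1+x}\log2$,

$$\sum_\tau\frac{u|r(\tau)|^2}{1+u|r(\tau)|^2}\le\frac{\Phi(2u)-\Phi(u)}{\log2}=o(\kappa_M). \tag{21}$$

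The same estimate holds with $cu$ in place of $u$.

*Upper bound.* Apply (7) with $S''=0$ and $\kappa=\delta\kappa_M$, for fixed $\delta>0$. By (21), $C\le(\frac12+\delta+o(1))\kappa_M$. Now let $\delta\downarrow0$.

*Lower bound.* Let $\Lambda=\{\tau>0:u|r(\tau)|^2\ge1\}$, with size $N$ and largest element $\tau_*$. For large $M$ we have $K>2\tau_*$.

By (21), $N=o(\kappa_M)$, and the lags with $u|r(\tau)|^2<1$ contribute $o(\kappa_M)$ to $\Phi(u)$. Lag zero also contributes $o(\kappa_M)$, because $r$ has infinite support. Since $|r|$ is even,

$$\sum_{\tau\in\Lambda}\log\big(1+u|r(\tau)|^2\big)=\big(\tfrac12-o(1)\big)\kappa_M. \tag{22}$$

Divide time into frames of $F+\tau_*$ slots, where $F$ is a multiple of $K$. Each frame carries bursts $b=1,\dots,F$, and burst $b$ is sent by user $b$ modulo $K$. The burst consists of a pilot $\sqrt{P/2}$ in slot $b$, and of independent data symbols $d_{b,\tau}\sim\mathcal{CN}(0,P/(2N))$ in the slots $b+\tau$, $\tau\in\Lambda$. Each pair $(b,\tau)$ carries its own codeword across frames. The power constraints hold, and the mean total power in any slot is at most $P$.

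Decode in order of increasing $b$, using

$$z_{b,\tau}=\frac1M\sum_m y_m(b+\tau)y_m(b)^* .$$

Given the inputs, this statistic has mean $r(\tau)G(b+\tau,b)$. A user that transmits in slot $b$ is sending some burst $b'\le b$. Since $K>2\tau_*$, that user's next burst begins after slot $b+\tau$. Therefore

$$G(b+\tau,b)=\sqrt{P/2}\;d_{b,\tau}+\text{terms determined by the bursts }b'<b .$$

Those terms have already been decoded and are subtracted. By (3) and the independence of symbols in different slots, the remaining noise has variance at most $(1+P)^2/M$. It is uncorrelated with $d_{b,\tau}$. Hence

$$\mathrm{SINR}\ge\frac{MP^2|r(\tau)|^2}{4N(1+P)^2}\ge u|r(\tau)|^2$$

for large $M$, because $N=o(\kappa_M)$. Letting $F\to\infty$ achieves the rate (22). ∎

## References

[1] H. Q. Ngo, E. G. Larsson, and T. L. Marzetta, "Energy and spectral efficiency of very large multiuser MIMO systems," *IEEE Trans. Commun.*, 2013; arXiv:1112.3810.

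[2] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, 2010.

[3] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, 1999.

[4] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, 2002.

[5] W. Yang, G. Durisi, and E. Riegler, "On the capacity of large-MIMO block-fading channels," *IEEE J. Sel. Areas Commun.*, 2013.

[6] M. Chowdhury, A. Manolakos, and A. Goldsmith, "Scaling laws for noncoherent energy-based communications in the SIMO MAC," *IEEE Trans. Inf. Theory*, 2016.

[7] F. Gómez-Cuba, M. Chowdhury, A. Manolakos, E. Erkip, and A. J. Goldsmith, "Capacity scaling in a non-coherent wideband massive SIMO block fading channel," arXiv:1911.09965.

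[8] F. Gómez-Cuba, "The SIMO block Rayleigh fading channel capacity scaling with number of antennas, bandwidth and coherence length," arXiv:2212.10647.

[9] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, 2005.

[10] V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, "Low-SNR capacity of noncoherent fading channels," *IEEE Trans. Inf. Theory*, 2009; arXiv:0712.2872.

[11] W. Zhang and J. N. Laneman, "How good is PSK for peak-limited fading channels in the low-SNR regime?" *IEEE Trans. Inf. Theory*, 2007.

[12] K. T. Truong and R. W. Heath, Jr., "Effects of channel aging in massive MIMO systems," *J. Commun. Netw.*, 2013.

[13] C. Kong, C. Zhong, A. K. Papazafeiropoulos, M. Matthaiou, and Z. Zhang, "Sum-rate and power scaling of massive MIMO systems with channel aging," *IEEE Trans. Commun.*, 2015.

[14] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," *IEEE Trans. Wireless Commun.*, 2018.

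[15] R. R. Müller, L. Cottatellucci, and M. Vehkaperä, "Blind pilot decontamination," arXiv:1309.6806.

[16] J. H. Sørensen and E. de Carvalho, "Pilot decontamination through pilot sequence hopping in massive MIMO systems," arXiv:1505.05717.

[17] Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, 1999.

[18] N. Alon and B. Klartag, "Optimal compression of approximate inner products and dimension reduction," in *Proc. IEEE FOCS*, 2017.

[19] B. Hassibi and B. M. Hochwald, "How much training is needed in multiple-antenna wireless links?" *IEEE Trans. Inf. Theory*, 2003.

[20] R. H. Clarke, "A statistical theory of mobile-radio reception," *Bell Syst. Tech. J.*, 1968.
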